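\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\Q}{\mathbb Q}
\newcommand{\gh}{\widehat G}
\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}\newcommand{\cS}{\mathcal S_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Characterizing equations for generalized shift-invariant frames without the unconditional convergence property}
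\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uhr and Lemvig characterized dual generalized shift-invariant frames by equations in the Fourier domain, and bounded the Calder\'on sum and the system bandwidth from below, under an unconditional convergence property. We ask for which lattices this hypothesis can be removed. On every second countable locally compact abelian group, a partition condition on the dual lattices alone makes the equations necessary, and gives the Calder\'on bound and the optimal bandwidth bound. For dual lattices taken from a countable group $\Lambda\subset\R^d$, $d\le2$, these conclusions hold if and only if $\Lambda$ has no non-discrete subgroup $L$ with $[L:pL]\le p^{\dim\Span L}$ for all primes $p$. If such a subgroup exists, in any dimension, we construct Parseval frames of arbitrarily small bandwidth. On $\R$ and $\Z^d$ we also find exact criteria for the equations to be both necessary and sufficient.
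\end{abstract}

\section{Statement of the problem}

\subsection{Some terminology}

Let $G$ be a second countable locally compact abelian (LCA) group. A \emph{lattice} is a discrete cocompact subgroup $\Gamma$, and its annihilator $\Gamma^\perp\subset\gh$ is the \emph{dual lattice}. Lattices $\cG=(\Gamma_j)_{j\in J}$, with $J\subset\N$, and functions $g_j\in L^2(G)$ define the \emph{generalized shift-invariant} (GSI) system $(T_\gamma g_j)_{j\in J,\gamma\in\Gamma_j}$, where $T_\gamma g=g(\cdot-\gamma)$. It is a \emph{frame} with bounds $A,B>0$ if
\[
A\|f\|^2\le\sum_{j,\gamma}|\ip f{T_\gamma g_j}|^2\le B\|f\|^2\qquad(f\in L^2(G)).
\]
It is a \emph{Parseval frame} if $A=B=1$, and a \emph{Bessel system} if the upper bound holds. Bessel systems with the same lattices and generators $(g_j)$, $(h_j)$ are \emph{dual frames} if $f=\sum_{j,\gamma}\ip f{T_\gamma g_j}T_\gamma h_j$ for all $f$. The \emph{bandwidth} is $BW(\cG)=\sum_j\covol(\Gamma_j)^{-1}$.

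We study the \emph{characterizing equations}
\begin{equation}\label{eq:t}
t_\alpha(\omega):=\sum_{j:\,\alpha\in\Gamma_j^\perp}\frac{\overline{\hat g_j(\omega)}\,\hat h_j(\omega+\alpha)}{\covol(\Gamma_j)}=\delta_{\alpha,0}\quad\text{a.e.,}\qquad\alpha\in\bigcup_j\Gamma_j^\perp,
\end{equation}
and the lower bound for the \emph{Calder\'on sum},
\begin{equation}\label{eq:cal}
\sum_j\frac{|\hat g_j(\omega)|^2}{\covol(\Gamma_j)}\ge A\quad\text{a.e.}
\end{equation}
Let $\cD$ be the space of $f\in L^2(G)$ for which $\hat f$ is bounded and compactly supported. For $f\in\cD$ put
\[
w_{f;g,h,j}(x)=\sum_{\gamma\in\Gamma_j}\ip{T_xf}{T_\gamma g_j}\ip{T_\gamma h_j}{T_xf},\qquad w_{f;g,h}=\sum_jw_{f;g,h,j}.
\]
The \emph{dual $1$-unconditional convergence property} (dual $1$-UCP) asks that $w_{f;g,h}$ be almost periodic and that the last series converge to it unconditionally in the mean, for all $f\in\cD$. The $\infty$-UCP asks for uniform convergence. The word ``dual'' is omitted when $h=g$. The main results of F\"uhr and Lemvig are as follows; we use the numbering of the arXiv version of \cite{FL}.

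\begin{theorem}[{\cite[Theorems 3.11, 3.13, 3.14]{FL}}]\label{thm:FL}
Two Bessel systems with the dual $1$-UCP are dual frames if and only if \eqref{eq:t} holds. A frame with the $1$-UCP satisfies \eqref{eq:cal} and $BW(\cG)\ge\frac AB\,\mu_{\gh}(\gh)$.
\end{theorem}

\subsection{Aims of this paper}

The use of almost periodic functions in this subject goes back to Laugesen \cite{La}. The equations \eqref{eq:t} were first obtained for GSI systems under local integrability conditions \cite{HLW,KL,JL}. Such conditions, and the UCP that replaced them, involve the generators and can be hard to check; see \cite{vV,LvV}, and \cite{RGFS} for recent work under the UCP.

Some hypothesis is needed. Bownik and Rzeszotnik \cite{BR} found an orthonormal GSI basis violating \eqref{eq:t}, and by \cite[Theorem 4.1]{FL} every strictly decreasing chain of lattices yields orthonormal bases of arbitrarily small bandwidth. For wavelets, the Calder\'on formula holds under a lattice counting estimate \cite{BL} or a localization condition on the generator \cite{EvV}, but fails in general \cite{vVV}. For arbitrary generators, the closest positive result is \cite[Theorem 5.3]{FL}: if the sum of the dual lattices is direct, every Bessel system has the $\infty$-UCP.

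Our aim is to find the property of the lattices that decides between these two behaviours. We use two notions.

\begin{definition}
Let $\cE$ be a set of discrete subgroups of $\gh$. A subgroup $L\subset\gh$ is a \emph{limit group} of $\cE$ if, whenever $\cE$ is partitioned into finitely many classes, the members of some class generate a group containing $L$.
\end{definition}

\begin{definition}
A \emph{mock lattice} is a non-discrete subgroup $L\subset\R^d$ such that $[L:pL]\le p^{\dim\Span L}$ for every prime $p$.
\end{definition}

The union of a strictly increasing chain of lattices in $\R^d$ is a mock lattice. A free abelian subgroup of $\R^d$, even a dense one, contains no mock lattice.

On any $G$, we show that if all limit groups of the dual lattices are discrete, then every pair of dual frames satisfies \eqref{eq:t}, and every frame satisfies \eqref{eq:cal} and $BW(\cG)\ge\mu_{\gh}(\gh)$ (Theorems~\ref{thm:limit} and~\ref{thm:main}). No convergence hypothesis is made, and the factor $A/B$ disappears. In the other direction, every mock lattice in $\R^d$ gives rise to Parseval frames of arbitrarily small bandwidth (Theorem~\ref{thm:small}), even when no chain of lattices is available (Example~\ref{ex:nochain}). For $d\le2$, mock lattices are the only obstruction for systems with dual lattices in a prescribed group (Theorem~\ref{thm:class}). On $\R$ and $\Z^d$ we determine when the full equivalence in Theorem~\ref{thm:FL} holds without the UCP (Corollary~\ref{cor:line} and Theorem~\ref{thm:Zd}).

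Two limitations remain. For $d\ge3$ our classification needs an extra assumption on the group, or rectangular lattices. On general groups we deduce duality from \eqref{eq:t} only when the functions $w_{f;g,h}$ are almost periodic.

\section{Notation for LCA groups}

Haar measures are normalized so that the Plancherel theorem holds. We write $K$ for the Bohr compactification of $G$, the dual of the discrete group $\gh$. It contains $G$ as a dense subgroup. An unlabelled integral refers to the Haar probability measure of $K$. Almost periodic functions are identified with their continuous extensions to $K$, and convergence in the mean is convergence in $L^1(K)$. The \emph{frequencies} of $u\in L^1(K)$ are the $\lambda\in\gh$ with $\int u\bar\lambda\ne0$.

An \emph{invariant mean} is a positive normalized functional $m$ on all bounded functions on $K$ that is invariant under all translations of $K$. On $C(K)$ it agrees with the Haar integral. Since $K$ is abelian, there is a \emph{F{\o}lner net} of finitely supported probability measures $\nu$ with $\|\nu*\delta_k-\nu\|\to0$ for each $k\in K$. For any choice of points $k_\nu$, every weak* cluster point of the functionals $\Phi\mapsto(\nu*\Phi)(k_\nu)$ is an invariant mean.

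By \cite[Lemma 3.1]{FL}, $w_{f;g,h,j}$ is a trigonometric polynomial whose coefficient at $\alpha\in\Gamma_j^\perp$ is
\begin{equation}\label{eq:d}
d_{j,\alpha}=\frac1{\covol(\Gamma_j)}\int_{\gh}\hat f(\omega)\overline{\hat f(\omega+\alpha)}\;\overline{\hat g_j(\omega)}\hat h_j(\omega+\alpha)\,d\omega .
\end{equation}
Its frequencies lie in $\Gamma_j^\perp\cap C$, where $C=\supp\hat f-\supp\hat f$ is compact and independent of $j$.

Given a set $\cL$ of lattices, a GSI system is \emph{over $\cL$} if all its lattices belong to $\cL$. Repetitions are allowed. We put $\cL^\perp=\{\Gamma^\perp:\Gamma\in\cL\}$.

\section{Almost periodic functions and GSI systems in $L^2(G)$}

\subsection{Series of trigonometric polynomials}

Let $\cE$ be a countable set of discrete subgroups of $\gh$. They generate a countable group $\Lambda$.

\begin{definition}
An \emph{$\cE$-series} is a sequence $(u_j)_{j\in\N}$ of nonnegative trigonometric polynomials on $K$ with bounded sum $W=\sum_ju_j$, such that $u_j$ has its frequencies in $E_j\cap C$ for some $E_j\in\cE$ and a fixed compact set $C\subset\gh$. We call $\cE$ \emph{regular} if, for every $\cE$-series and $c\in\R$,
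\[
W\ge c\text{ on a dense subset of }K\quad\Longrightarrow\quad\int W\ge c .
\]
\end{definition}

For a Bessel system over $\cL$, the functions $w_{f;g,g,j}$ form an $\cL^\perp$-series. The frame inequality gives information on $G$, which may be a null set in $K$, while \eqref{eq:t} and \eqref{eq:cal} concern integrals over $K$. Regularity connects the two.

Write $W_I=\sum_{j\in I}u_j$ for $I\subset\N$, and $W_{>N}$ for the tails. The sets $\{W_{>N}\le\eta\}$ are closed and cover $K$. By Baire's theorem,
\[
O_\eta=\bigcup_N\operatorname{int}\{W_{>N}\le\eta\}\qquad(\eta>0)
\]
is open and dense, and $\Omega=\bigcap_nO_{1/n}$ is a dense $G_\delta$ set. Let $y_j,\varphi\in C(K)$ be real, with $|y_j|\le u_j$. Then
\begin{equation}\label{eq:Omega}
\sum_jy_j\ge\varphi\text{ on a dense set}\quad\Longrightarrow\quad\sum_jy_j\ge\varphi\text{ on }\Omega .
\end{equation}
Indeed, on $\operatorname{int}\{W_{>N}\le\eta\}$ we have $\sum_{j\le N}y_j\ge\varphi-\eta$ by continuity, and hence $\sum_jy_j\ge\varphi-2\eta$.

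For finitely supported $\nu$, the set $\Omega_\nu=\{k:k-\supp\nu\subset\Omega\}$ is dense. Choosing $k_\nu\in\Omega_\nu$ along a F{\o}lner net gives an invariant mean with $m(\mathbf 1_\Omega)=1$. This is the classical way to obtain a mean that ignores a meagre set.

\begin{lemma}\label{lem:transfer}
Let $\cE$ be regular, let $(u_j)$ be an $\cE$-series, and let $y_j,\varphi\in C(K)$ be real with $|y_j|\le u_j$. If $\sum_jy_j\ge\varphi$ on a dense set, then $\sum_jy_j\ge\varphi$ almost everywhere.
\end{lemma}

\begin{proof}
For each $\nu$, the sequence $(\nu*u_j)$ is an $\cE$-series, so regularity gives $\inf_{\Omega_\nu}\nu*W\le\int W$. Choosing $k_\nu\in\Omega_\nu$ close to this infimum, we obtain an invariant mean with $m(\mathbf 1_\Omega)=1$ and $m(W)\le\int W$. Then $m(W_{>N})\le\int W_{>N}\to0$. Hence $m$ agrees with the integral on $(\sum_jy_j-\varphi)\psi$ for every $\psi\in C(K)$. For $\psi\ge0$ the common value is nonnegative by \eqref{eq:Omega}.
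\end{proof}

\subsection{The defect of a series}

The next lemma shows that an invariant mean can differ from the integral only at frequencies that belong to limit groups.

\begin{lemma}\label{lem:defect}
Let $(u_j)$ be an $\cE$-series and $m$ an invariant mean. There is a function $R\ge0$ in $L^\infty(K)$ such that
\[
m(W\varphi)=\int(W+R)\varphi\quad(\varphi\in C(K)),\qquad R\le\eta\ \text{ a.e.\ on }O_\eta\quad(\eta>0).
\]
Let $Y_1,Y_2,\ldots$ be subsets of $\Lambda$ such that, for every limit group $L$ of $\cE$, some $Y_n$ contains $L\cap C$. Then $R=\sum_nR_n$, where $R_n\ge0$ has its frequencies in $Y_n\cap C$. Moreover, $R_n=0$ whenever $Y_n$ is finite.
\end{lemma}

\begin{proof}
Let $\beta\N$ be the compact space of ultrafilters on $\N$, and let $\bar I$ be the clopen set associated with $I\subset\N$. The expression $m(W_I\varphi)-\int W_I\varphi$ is finitely additive in $I$. It is nonnegative for $\varphi\ge0$, as one sees by comparison with finite partial sums. By the Stone--Weierstrass and Riesz theorems, there is a positive Radon measure $\rho$ on $\beta\N\times K$ with
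\[
\int_{\bar I\times K}\varphi\,d\rho=m(W_I\varphi)-\int W_I\varphi .
\]
Its marginal on $K$ is at most $\sup W$ times Haar measure. Let $R$ be its density. If $\varphi\ge0$ has compact support in $O_\eta$, then $W_{>N}\le\eta$ on that support for some $N$, and
\[
\int R\varphi=m(W_{>N}\varphi)-\int W_{>N}\varphi\le\eta\int\varphi .
\]
This proves the first assertion.

For $\lambda\in\gh$ define the regular complex measure $\rho_\lambda(Z)=\int_{Z\times K}\bar\lambda\,d\rho$ on $\beta\N$. Let $\Lambda_I$ be the group generated by the $E_j$, $j\in I$. For $\cU\in\beta\N$ put $L_\cU=\bigcap_{I\in\cU}\Lambda_I$. This is a limit group, since one class of every finite partition of $\N$ belongs to $\cU$.

Suppose that $\lambda\notin\Lambda_I$. Choose $k\in K$ that annihilates $\Lambda_I$ but not $\lambda$. For $I'\subset I$, translation by $k$ fixes $W_{I'}$ and multiplies $\bar\lambda$ by a constant different from $1$. Hence $m(W_{I'}\bar\lambda)=\int W_{I'}\bar\lambda=0$. Thus $\rho_\lambda$ vanishes on all clopen subsets of $\bar I$. Since $\rho_\lambda$ is a regular measure, we conclude that
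\begin{equation}\label{eq:supp}
|\rho_\lambda|\text{ vanishes on the open set }\{\cU:\lambda\notin L_\cU\}.
\end{equation}

Suppose next that $\lambda\notin C$. Choose $\kappa\in L^1(G)$ with $\hat\kappa=1$ on $C$ and $\hat\kappa(\lambda)=0$ \cite[\S2.6]{Ru}. Dominated convergence gives
\begin{equation}\label{eq:conv}
W_I(k)=\int_G\kappa(x)W_I(k-x)\,dx\qquad(k\in K).
\end{equation}
It follows that $x\mapsto W_I(\cdot-x)$ is continuous on $G$ in the supremum norm. So \eqref{eq:conv} is a Bochner integral and commutes with $m$. This gives $m(W_I\bar\lambda)=\hat\kappa(\lambda)\,m(W_I\bar\lambda)=0$. As $\int W_I\bar\lambda=0$ too, we get $\rho_\lambda=0$.

Now let $Z_n$ be the set of $\cU$ for which $n$ is the first index with $L_\cU\cap C\subset Y_n$. These sets partition $\beta\N$, and they are Borel because $\Lambda$ is countable. Let $R_n$ be the density of the marginal of $\rho|_{Z_n\times K}$ on $K$. Its Fourier coefficient at $\lambda$ is $\rho_\lambda(Z_n)$. By \eqref{eq:supp} and the preceding paragraph, this is zero unless $\lambda\in Y_n\cap C$.

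If $Y_n$ is finite, $R_n$ is a trigonometric polynomial with $0\le R_n\le\eta$ on the dense open set $O_\eta$, for every $\eta>0$. Hence $R_n=0$.
\end{proof}

\begin{theorem}\label{thm:limit}
If every limit group of $\cE$ is discrete, then $\cE$ is regular.
\end{theorem}

\begin{proof}
Let $W\ge c$ on a dense set, and hence on $\Omega$. Take an invariant mean with $m(\mathbf 1_\Omega)=1$. A discrete subgroup meets $C$ in a finite set, so Lemma~\ref{lem:defect} applies with an enumeration $(Y_n)$ of the finite subsets of $\Lambda$. Thus $R=0$, and $c\le m(W)=\int W$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:limit} covers the independent lattices of \cite{FL}. Suppose that the sum of the members of $\cE$ is direct, and let a limit group $L$ contain $0\ne\lambda\in E_1+\dots+E_n$. Partitioning $\cE$ into $\{E_1\},\dots,\{E_n\}$ and the rest shows that $L$ lies in a single $E_i$.
\end{remark}

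\subsection{Characterizing equations and necessary conditions}

\begin{theorem}\label{thm:main}
Let $\cL$ be a countable set of lattices in $G$ such that $\cL^\perp$ is regular, for instance because all its limit groups are discrete. Then the following hold for all GSI systems over $\cL$.
\begin{enumerate}[(a)]
\item Two Bessel systems are dual frames if and only if \eqref{eq:t} holds and $w_{f;g,h}$ is almost periodic for all $f\in\cD$. Every pair of dual frames has the dual $1$-UCP.
\item Every frame with lower bound $A$ satisfies \eqref{eq:cal}.
\item Every frame satisfies $BW(\cG)\ge\mu_{\gh}(\gh)$.
\end{enumerate}
Conversely, if (b) holds, then $\cL^\perp$ is regular.
\end{theorem}

\begin{proof}
(a) The functions $u_j=w_{f;g,g,j}+w_{f;h,h,j}$ form an $\cL^\perp$-series, and $|w_{f;g,h,j}|\le u_j$. Suppose that $w_{f;g,h}$ is almost periodic, with continuous extension $\varphi$. Then $\sum_jw_{f;g,h,j}=\varphi$ on the dense set $G$. Apply Lemma~\ref{lem:transfer} to the real and imaginary parts, with both signs. The equality then holds almost everywhere on $K$. By dominated convergence the series converges unconditionally in $L^1(K)$.

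So almost periodicity alone implies the dual $1$-UCP. For dual frames $w_{f;g,h}$ is constant, and (a) follows from Theorem~\ref{thm:FL}.

(b) Put $u_j=w_{f;g,g,j}$. Then $W\ge A\|f\|^2$ on $G$. Regularity and \eqref{eq:d} give
\[
A\|f\|^2\le\int W=\int_{\gh}|\hat f|^2\sum_j\frac{|\hat g_j|^2}{\covol(\Gamma_j)} .
\]
Now let $\hat f$ range over indicator functions of relatively compact Borel sets.

(c) If $G$ is not discrete, integrate \eqref{eq:cal} as in \cite{FL} and use $\|g_j\|^2\le B$. This gives $BW(\cG)=\infty$.

Let $G$ be discrete, with counting measure, so that $\mu_{\gh}(\gh)=1$. We may assume $BW(\cG)<\infty$. We count dimensions using the normalized trace
\[
\tau(S)=[G:\Gamma]^{-1}\sum_{x\in G/\Gamma}\ip{S\delta_x}{\delta_x},
\]
defined for operators commuting with the translations by some lattice $\Gamma$. Let $S_j$ be the frame operator of $(T_\gamma g_j)_{\gamma\in\Gamma_j}$. Then $\tau(S_j)=\|g_j\|^2/[G:\Gamma_j]$. The closed range of $S_j$ has a Parseval frame consisting of the $\Gamma_j$-translates of one function of norm at most $1$. Its projection therefore has trace at most $1/[G:\Gamma_j]$. Consequently the projection $Q$ onto $\bigcap_{j\le N}\ker S_j$ satisfies $\tau(Q)\ge1-BW(\cG)$. It commutes with the translations by $\Gamma=\bigcap_{j\le N}\Gamma_j$.

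For $f=Q\delta_x$, the periodic functions $u_j(y)=\ip{S_jT_yf}{T_yf}$ form an $\cL^\perp$-series, with $C=\gh$. By Lemma~\ref{lem:transfer}, $\sum_ju_j\ge A\|f\|^2$ almost everywhere. Average this over the closure of $\Gamma$, an open subgroup of $K$, and then over $x\in G/\Gamma$. The result is
\[
A\,(1-BW(\cG))\le A\,\tau(Q)\le\sum_j\tau(QS_jQ)\le\sum_{j>N}\tau(S_j)\le B\sum_{j>N}\frac1{[G:\Gamma_j]} .
\]
Letting $N\to\infty$ proves (c).

For the converse, let $(u_j)$ be an $\cL^\perp$-series, with $E_j=\Gamma_j^\perp$, such that $W\ge c>\int W$ on a dense set. By Baire's theorem, there is $k\in K$ with $k+G_0\subset\Omega$ for a countable dense subgroup $G_0\subset G$. By \eqref{eq:Omega} and the continuity supplied by \eqref{eq:conv}, the $\Gamma_j$-periodic functions $v_j(x)=u_j(k+x)$ satisfy $c\le\sum_jv_j\le\sup W$ on $G$.

Choose $\phi_i\in L^2(G)$ with $\sum_i|\hat\phi_i|^2=1$. Let $F_j$ be a fundamental domain of $\Gamma_j$ and $(e_{j,n})_n$ an orthonormal basis of $L^2(F_j)$. To the lattice $\Gamma_j$ attach the generators
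\[
g_{j,i,n}=\int_{F_j}v_j(x)^{1/2}e_{j,n}(x)\,T_x\phi_i\,dx .
\]
Parseval's identity in $n$ gives
\[
\sum_{n,\gamma}|\ip f{T_\gamma g_{j,i,n}}|^2=\int_Gv_j(x)|\ip f{T_x\phi_i}|^2\,dx,\qquad
\sum_n\frac{|\hat g_{j,i,n}|^2}{\covol(\Gamma_j)}=|\hat\phi_i|^2\int u_j .
\]
Summing over $i$ and $j$, we obtain a frame over $\cL$ with lower bound $c$ and Calder\'on sum $\int W<c$.
\end{proof}

\begin{remark}
The bound in (c) is optimal: for discrete $G$ it is attained by $\Gamma=G$ and $g=\delta_0$. The converse statement shows that, for any countable set of lattices, the validity of \eqref{eq:cal} for all frames already forces \eqref{eq:t} for all dual frames.
\end{remark}

\section{Finite system bandwidth}

The following theorem shows that all three conclusions of Theorem~\ref{thm:main} fail in the presence of a mock lattice.

\begin{theorem}\label{thm:small}
Let $\Lambda$ be a subgroup that spans $\R^d$ and contains a mock lattice. For every $\varepsilon>0$ there is a Parseval GSI frame for $L^2(\R^d)$ with all dual lattices contained in $\Lambda$ and with $BW(\cG)<\varepsilon$. Its Calder\'on sum is integrable, so that \eqref{eq:t} and \eqref{eq:cal} fail.
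\end{theorem}

The constructions in \cite{BR,FL} partition a lattice into cosets of sublattices. Here sublattices may be unavailable. Instead, we average over many lattices that have few points in common outside a prescribed Bohr neighbourhood of $0$.

In the next three lemmas, $L$ is a dense subgroup of $\R^s$, $s\ge1$, with $[L:pL]\le p^s$ for all primes $p$. We write $\|t\|_{\Z}$ for the distance from $t\in\R$ to $\Z$.

\begin{lemma}\label{lem:block}
Let $q\ge2$ be an integer and $X\subset L$ finite and nonempty. There is $C\ge1$, depending only on $s$, $q$ and $\#X$, such that for each $\delta\in(0,1)$ there is a list of at most $C$ lattices in $\R^s$ with the following properties.
\begin{enumerate}[(i)]
\item Each dual lattice lies in $L$ and has a basis of vectors of length at most $C\delta$.
\item If the ball $B(x,1)$ meets more than a fraction $2/q$ of the lattices, then there is $x'$ with $|x-x'|\le C$ and $\|x'\cdot\lambda\|_\Z\le C\delta$ for all $\lambda\in X$.
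\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants depend only on $s$, $q$ and $r=\#X$. Put $n_k=(q!)^k$ and $n=n_q$. By the Chinese remainder theorem there are $a_1,\dots,a_s\in L$ that generate $L/pL$ for every prime $p\mid n$. They then generate $L/nL$. As $nL$ is dense, we can arrange that $|a_i-\delta e_i|\le\delta/(2s)$, where $(e_i)$ is the standard basis. Write each $\lambda\in X$ as
\[
\lambda=\sum_ic_{\lambda,i}a_i+nb_\lambda,\qquad c_{\lambda,i}\in\Z,\quad b_\lambda\in L .
\]
Changing the $c_{\lambda,i}$ by multiples of $n$, we may assume that $b_\lambda\in\sum_i[0,1)a_i$. For $1\le k\le q$ and $t\in\{1,\dots,q\}^X$, let $\Gamma_{k,t}^\perp$ be generated by
\[
a_1+n_k\sum_{\lambda\in X}t_\lambda b_\lambda,\quad a_2,\ \dots,\ a_s .
\]
These vectors are linearly independent, since the $a_1$-coordinate of the first is at least $1$. They have length $O(\delta)$, which proves (i).

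If $B(x,1)$ meets $\Gamma_{k,t}$, then $\|x\cdot b\|_\Z=O(\delta)$ for each of these basis vectors $b$. Call $k$ \emph{heavy} if the ball meets $\Gamma_{k,t}$ for more than $q^{r-1}$ values of $t$. If at most one $k$ is heavy, the ball meets at most $2q^r$ of the $q^{r+1}$ lattices. So under the hypothesis of (ii) there are two heavy values $k<k'$.

Fix $\lambda\in X$. Since $k$ is heavy, two of its values of $t$ differ only in the coordinate $\lambda$, by some $l$ with $1\le l<q$. Hence $\|x\cdot ln_kb_\lambda\|_\Z=O(\delta)$. As $ln_k$ divides both $n_{k'}$ and $n$, we get
\[
\|x\cdot n_{k'}b_\lambda\|_\Z=O(\delta),\qquad\|x\cdot nb_\lambda\|_\Z=O(\delta).
\]
Using one lattice $\Gamma_{k',t}$ that meets the ball, we conclude that $\|x\cdot a_i\|_\Z=O(\delta)$ for all $i$. The matrix with rows $a_i$ has an inverse of norm at most $2/\delta$. So there is $y=O(1)$ such that $x'=x-y$ satisfies $x'\cdot a_i\in\Z$ for all $i$. Finally,
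\[
\|x'\cdot\lambda\|_\Z=\|x\cdot nb_\lambda-y\cdot nb_\lambda\|_\Z=O(\delta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:measure}
Let $X\subset L$ be finite and nonempty, $0<\eta<1$ and $\rho\ge1$. Put $U=\{x:\|x\cdot\lambda\|_\Z\le\eta\text{ for all }\lambda\in X\}$. There are finitely many lattices $\Gamma_i$ with $\Gamma_i^\perp\subset L$ and $\sum_i\covol(\Gamma_i)^{-1}<\eta$, and weights $\theta_i>0$ with sum $1$, such that the measure $\mu=\sum_i\theta_i\sum_{\gamma\in\Gamma_i}\delta_\gamma$ satisfies
\[
\mu(B(x,\rho))\le1,\qquad\mu(B(x,1)\setminus U)\le\eta\qquad(x\in\R^s).
\]
\end{lemma}

\begin{proof}
Fix an integer $q\ge3/\eta$. We apply Lemma~\ref{lem:block} in $q$ stages, with sets $X_l$ and parameters $\delta_1>\dots>\delta_q$. Here $X_1=X$, and $X_{l+1}$ consists of $X_l$ and the dual bases of stage $l$. The cardinalities $\#X_l$ are bounded in terms of $s$, $q$ and $\#X$. Hence one constant $C$, independent of the $\delta_l$, serves for all stages. Each stage receives weight $1/q$, shared equally among its lattices.

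Choose $\delta_1$ so small that
\[
qC(C\delta_1)^s<\eta,\qquad 2\rho\,C\delta_1<1,\qquad(C+1)C\delta_1<\tfrac12 .
\]
The first inequality gives the bound on the bandwidth. Every nonzero point of one of the lattices has length at least $1/(C\delta_1)>2\rho$, so $\mu(B(x,\rho))\le1$. For $l\ge2$ choose $\delta_l$ so small that the following holds: if $|u\cdot b|\le C\delta_l$ for all vectors $b$ in the dual basis of some lattice of an earlier stage, then $|u\cdot\lambda|+C\delta_l\le\eta$ for all $\lambda\in X$.

Fix $x$. Let $l$ be the last stage in which $B(x,1)$ meets more than a fraction $2/q$ of the lattices. If there is no such stage, then $\mu(B(x,1))\le2/q$. Otherwise stage $l$ and the later stages contribute at most $3/q\le\eta$ to $\mu(B(x,1))$. It remains to show that every $\gamma\in B(x,1)$ belonging to a lattice $\Gamma$ of an earlier stage lies in $U$.

Let $x'$ be given by Lemma~\ref{lem:block} for stage $l$, and put $u=\gamma-x'$. Each vector $b$ of the dual basis of $\Gamma$ lies in $X_l$, so $\|u\cdot b\|_\Z\le C\delta_l$. Also $|u\cdot b|\le(C+1)C\delta_1<1/2$. Therefore $|u\cdot b|\le C\delta_l$. For $\lambda\in X$ we obtain
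\[
\|\gamma\cdot\lambda\|_\Z\le|u\cdot\lambda|+\|x'\cdot\lambda\|_\Z\le\eta .\qedhere
\]
\end{proof}

Let $\cS$ be the space of functions $f$ with $\hat f\in C_c^\infty(\R^s)$. Call an operator \emph{elementary} if it is the frame operator of a GSI system with finitely many generators, all in $\cS$, and with dual lattices in $L$. The next lemma is an approximate form of the rank-one reduction used in Cholesky factorization.

\begin{lemma}\label{lem:step}
Let $P$ be positive and invertible, with $I-P$ elementary or zero. Let $0\ne f\in\cS$ and $\varepsilon>0$. There is an elementary operator $S$, coming from a system of bandwidth less than $\varepsilon$, such that
\[
S\le\tfrac12P,\qquad\ip{Sf}f\ge\tfrac18\ip{Pf}f .
\]
\end{lemma}

\begin{proof}
Normalize $\ip{Pf}f=1$ and put $g=Pf$. The frame operator of $(T_\gamma\phi)_{\gamma\in\Gamma}$, $\phi\in\cS$, sends $\hat f$ to
\[
\covol(\Gamma)^{-1}\sum_{\alpha\in\Gamma^\perp}\hat\phi\;\overline{\hat\phi(\cdot+\alpha)}\,\hat f(\cdot+\alpha),
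\]
and only finitely many $\alpha$ contribute. Hence there are a finite set $X\subset L$ and functions $f_\alpha\in\cS$ with
\begin{equation}\label{eq:P}
PT_xf=\sum_{\alpha\in X}e^{-2\pi i\alpha\cdot x}\,T_xf_\alpha,\qquad g=\sum_{\alpha\in X}f_\alpha .
\end{equation}
Take $U$ and $\mu$ from Lemma~\ref{lem:measure}, with $\eta<\varepsilon$ small and $\rho$ large. Implied constants below depend only on $P$ and $f$.

We use Schur's test: for vectors $v_x$ and a positive discrete measure $\sigma$,
\[
\int|\ip h{v_x}|^2\,d\sigma(x)\le\|h\|^2\sup_{x\in\supp\sigma}\int|\ip{v_x}{v_y}|\,d\sigma(y).
\]
For $v_x=T_x\phi$ with $\phi\in\cS$, the supremum is at most $C_\phi\sup_x\sigma(B(x,1))$.

Let $\ip{Ph}h=1$, so that $\|h\|=O(1)$. By Lemma~\ref{lem:measure} and \eqref{eq:P},
\[
\int_{\R^s\setminus U}|\ip h{T_xg}|^2\,d\mu=O(\eta),\qquad
\int_U|\ip h{T_xg-PT_xf}|^2\,d\mu=O(\eta^2).
\]
Next put $v_x=P^{1/2}T_xf$. By \eqref{eq:P}, we have $\|v_x\|^2=1+O(\eta)\le2$ on $U$, and $|\ip{v_x}{v_y}|=O((1+|x-y|)^{-s-1})$ for all $x,y$. Splitting the integral in Schur's test at $|x-y|=\rho$ gives
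\[
\int_U|\ip h{PT_xf}|^2\,d\mu=\int_U|\ip{P^{1/2}h}{v_x}|^2\,d\mu\le2+O(1/\rho).
\]
For suitable $\eta$ and $\rho$, the triangle inequality in $L^2(\mu)$ now yields $\int|\ip h{T_xg}|^2\,d\mu\le4$.

Define $S$ by $\ip{Sh}h=\frac18\int|\ip h{T_xg}|^2\,d\mu$. This is the frame operator of the system with lattices $\Gamma_i$ and generators $(\theta_i/8)^{1/2}g$, and $S\le P/2$. Since $\mu(\{0\})=1$, we have $\ip{Sf}f\ge\frac18|\ip fg|^2=\frac18$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
First let $L\subset\R^s$ be as in the lemmas. Let $(f_n)$ run through a countable dense set of nonzero elements of $\cS$, each occurring infinitely often. Put $P_0=I$ and $P_n=P_{n-1}-S_n$, where $S_n$ is given by Lemma~\ref{lem:step} for $P_{n-1}$, $f_n$ and $2^{-n}\varepsilon$. The induction continues because $P_n\ge P_{n-1}/2$. The $P_n$ decrease, and
\[
\ip{P_nf_n}{f_n}\le\tfrac78\ip{P_{n-1}f_n}{f_n}.
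\]
Hence $P_n\to0$ weakly, that is, $\sum_nS_n=I$. The union of the systems is a Parseval frame for $L^2(\R^s)$ of bandwidth less than $\varepsilon$.

Now let $L_1\subset\Lambda$ be a mock lattice, with $e=\dim\Span L_1$. The identity component $V$ of $\overline{L_1}$ is a subspace of dimension $s\ge1$, and it is open in $\overline{L_1}$. Thus $L=L_1\cap V$ is dense in $V$, and $L_1/L\cong\overline{L_1}/V\cong\Z^{e-s}$. So $L_1\cong L\oplus\Z^{e-s}$, and $[L:pL]\le p^s$ for all $p$.

After a linear change of variables, $V=\R^s\times\{0\}$ and $L\times\Z^{d-s}\subset\Lambda$. If $s=d$ we are done. Otherwise, decompose $L^2(\R^{d-s})$ into the spaces of functions with Fourier transform supported in $l+[0,1)^{d-s}$, $l\in\Z^{d-s}$. Each has an orthonormal basis consisting of the $\Z^{d-s}$-translates of one function. Tensor the $l$-th basis with a Parseval frame from the first paragraph of bandwidth less than $\varepsilon_l$, where $\sum_l\varepsilon_l$ is small. The union is the required frame.

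Its generators have norm at most $1$, so the integral of its Calder\'on sum is at most $BW(\cG)$.
\end{proof}

\section{Dual lattices in a prescribed group}

We now show that mock lattices are the only obstruction on the line and in the plane.

\begin{theorem}\label{thm:class}
Let $\Lambda$ be a countable subgroup spanning $\R^d$. Assume that $d\le2$ or, more generally, that $\Lambda$ meets every subspace of codimension two in a discrete group. Let $\cL$ be the set of all lattices $\Gamma$ with $\Gamma^\perp\subset\Lambda$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ contains no mock lattice.
\item Every pair of dual frames over $\cL$ satisfies \eqref{eq:t}.
\item Every frame over $\cL$ satisfies \eqref{eq:cal}.
\item Every frame over $\cL$ has infinite bandwidth.
\end{enumerate}
\end{theorem}

The link between mock lattices and limit groups is the following lemma, valid in all dimensions.

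\begin{lemma}\label{lem:alg}
Suppose that $\Lambda\subset\R^d$ contains no mock lattice. Let $V$ be a subspace and $\cE$ a set of discrete subgroups of $\Lambda_V=\Lambda\cap V$. Then every limit group $L$ of $\cE$ that spans $V$ is discrete.
\end{lemma}

\begin{proof}
Let $e=\dim V$ and $M=\{\lambda\in\Lambda_V:n\lambda\in L\text{ for some }n\ge1\}$. It suffices to show that $[M:pM]\le p^e$ for every prime $p$, for then $M$ is discrete.

Suppose that $\lambda_0,\dots,\lambda_e\in M$ are independent modulo $pM$. After multiplying them by integers prime to $p$, we have $p^a\lambda_i\in L$ for some $a\ge0$ and all $i$. Since $M\cap p\Lambda_V=pM$ and $\Lambda_V$ is torsion-free, the $\lambda_i$ generate a copy of $(\Z/p^{a+1}\Z)^{e+1}$ in $\Lambda_V/p^{a+1}\Lambda_V$. Extending characters from this subgroup gives a homomorphism
\[
\theta:\Lambda_V\to(\Z/p^{a+1}\Z)^{e+1}
\]
that maps the $\lambda_i$ to the standard generators.

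Partition $\cE$ according to the subgroup $\theta(E)$. There are finitely many classes, so $\theta(L)\subset\theta(E)$ for some $E\in\cE$. Being discrete in $V$, the group $E$ has at most $e$ generators. Hence so does every subgroup of $\theta(E)$. But $\theta(L)$ contains a copy of $(\Z/p\Z)^{e+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Theorem~\ref{thm:small}, each of (ii), (iii), (iv) implies (i). Assume (i). By Theorem~\ref{thm:main} it suffices to show that $\cL^\perp$ is regular. For $d=1$ this follows from Lemma~\ref{lem:alg} and Theorem~\ref{thm:limit}, so let $d\ge2$.

List the hyperplanes spanned by elements of $\Lambda$ as $V_1,V_2,\dots$, without repetition. By Lemma~\ref{lem:alg}, each limit group of $\cL^\perp$ is discrete or lies in some $V_n$. Let $(u_j)$ be an $\cL^\perp$-series with $W\ge c$ on a dense set, and take an invariant mean with $m(\mathbf 1_\Omega)=1$. Apply Lemma~\ref{lem:defect} to the finite subsets of $\Lambda$ together with the sets $\Lambda\cap V_n$. This gives
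\[
c\le W+\sum_nR_n\le\sup W\quad\text{a.e.},
\]
where $R_n\ge0$ has its frequencies in $\Lambda\cap V_n\cap C$, and $R_n\le\eta$ a.e.\ on $O_\eta$.

We remove the $R_n$ one at a time. Suppose that $F+R_n\ge c$ a.e., where $F=W+\sum_{i>n}R_i$. We claim that $F\ge c$ a.e.

Put $V=V_n$. Let $H\subset K$ be the annihilator of $V$, and write $\Phi^V$ for the average of $\Phi$ over the cosets of $H$. This operation keeps exactly the frequencies in $V$. The quotient $K/H$ is the Bohr compactification of the dual group of $V$. Let $\cE_V$ be the set of all discrete subgroups of $\Lambda\cap V$. A limit group of $\cE_V$ either spans $V$ or lies in a subspace of codimension two in $\R^d$. In both cases it is discrete, so $\cE_V$ is regular by Theorem~\ref{thm:limit}.

For $i>n$ the group $\Lambda\cap V\cap V_i$ is discrete. Hence the functions $u_j^V$ and $R_i^V$ together form an $\cE_V$-series on $K/H$. Let $\varphi\ge0$ be a trigonometric polynomial on $K$. The functions $(u_j\varphi)^V$ and $(R_i\varphi)^V$ are trigonometric polynomials; for the latter, the frequencies are bounded and lie in finitely many cosets of $\Lambda\cap V\cap V_i$. They are dominated by $\|\varphi\|_\infty u_j^V$ and $\|\varphi\|_\infty R_i^V$, and their sum is $(F\varphi)^V$ almost everywhere.

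Since $R_n$ is $H$-invariant, $R_n\le\eta$ a.e.\ on $O_\eta+H$. Therefore
\[
(F\varphi)^V\ge(c-\eta)\varphi^V
\]
almost everywhere on the image of $O_\eta$, a dense open subset of $K/H$. By Lemma~\ref{lem:transfer} the inequality holds almost everywhere on $K/H$. Integrating and letting $\eta\to0$ gives $\int F\varphi\ge c\int\varphi$. As $\varphi$ was arbitrary, the claim follows.

By induction, $\int W+\sum_{i>n}\int R_i\ge c$ for every $n$. Hence $\int W\ge c$.
\end{proof}

\section{Applications and extensions}

On the line, the equations are also sufficient, and the existence problem of \cite{FL} is decided by the bandwidth alone.

\begin{corollary}\label{cor:line}
For a countable subgroup $\Lambda\ne\{0\}$ of $\R$, the following are equivalent:
\begin{enumerate}[(i)]
\item Every subgroup $L\subset\Lambda$ with $[L:pL]\le p$ for all primes $p$ is cyclic.
\item Two Bessel systems with dual lattices in $\Lambda$ are dual frames if and only if they satisfy \eqref{eq:t}.
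\item A lattice system $\cG$ with dual lattices in $\Lambda$ has frame generators if and only if $BW(\cG)=\infty$.
\end{enumerate}
These conditions hold whenever $\Lambda$ is free abelian.
\end{corollary}

\begin{proof}
Condition (i) says that $\Lambda$ contains no mock lattice. Infinite bandwidth always yields frame generators on $\R$ \cite[Corollary 3.17]{FL}. In view of Theorem~\ref{thm:class}, it remains to show that under (i) the equations imply duality.

By (i), each group $Z=\Lambda\cap\Q\alpha$, $0\ne\alpha\in\Lambda$, is cyclic. Fix $f\in\cD$. The functions $w_{f;g,h,j}$ with $\Gamma_j^\perp\subset Z$ lie in a finite-dimensional space of trigonometric polynomials, and their $L^1(K)$-norms are summable. So their sum converges uniformly. A nonzero $\lambda\in Z$ belongs to no dual lattice outside $Z$. By \eqref{eq:d} and \eqref{eq:t}, the coefficient of the sum at $\lambda$ is therefore $\sum_jd_{j,\lambda}=0$. Here the sum and the integral can be interchanged, because the Calder\'on sum of a Bessel system is bounded \cite[Lemma 3.2]{FL}.

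Thus each of these sums is constant. Adding them gives $w_{f;g,h}=\sum_jd_{j,0}=\|f\|^2$. Duality follows by polarization and density.
\end{proof}

The next example shows that Theorem~\ref{thm:small} reaches groups to which the chain construction of \cite[Theorem 4.1]{FL} does not apply. It uses the classical device of building torsion-free groups from $p$-adic integers.

\begin{example}\label{ex:nochain}
Enumerate the pairs of coprime integers as $(u_i,v_i)$, $i\ge1$. For each prime $p$ choose $\xi_p\in\Z_p\setminus\Q$ with $u_i+v_i\xi_p\not\equiv0\pmod p$ for all $i<p$. This is possible because each pair excludes at most one residue class. Put
\[
\Lambda=\{u+v\sqrt2:\ u,v\in\Q,\ u+v\xi_p\in\Z_p\text{ for all }p\}.
\]
This group contains $\Z+\Z\sqrt2$. The map $u+v\sqrt2\mapsto u+v\xi_p\bmod p$ has kernel $p\Lambda$. Hence $\Lambda$ is a mock lattice, and it supports Parseval frames of arbitrarily small bandwidth. On the other hand, $u_i+v_i\xi_p$ is nonzero for all $p$ and a unit for $p>i$. So every subgroup of rank one is cyclic, and $\Lambda$ contains no infinite strictly increasing chain of lattices.
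\end{example}

\begin{example}
For rectangular lattices the criterion is exact in every dimension. Let $\Lambda_1\ne\{0\}$ be a countable subgroup of $\R$, and let $\cL^\perp$ consist of the groups $\alpha_1\Z\times\dots\times\alpha_d\Z$ with $0\ne\alpha_i\in\Lambda_1$. Each coordinate projection of a limit group of $\cL^\perp$ is a limit group of the set of cyclic subgroups of $\Lambda_1$. If $\Lambda_1$ contains no mock lattice, these projections are discrete by Lemma~\ref{lem:alg}, and Theorem~\ref{thm:main} applies. Otherwise the proof of Theorem~\ref{thm:small}, with $s=1$, gives Parseval frames over $\cL$ of arbitrarily small bandwidth.
\end{example}

For filter banks on $\Z^d$ there is an explicit criterion for each individual set of lattices.

\begin{theorem}\label{thm:Zd}
For a set $\cL$ of lattices in $\Z^d$, the following are equivalent:
\begin{enumerate}[(i)]
\item There is no infinite strictly decreasing chain of lattices each of which contains a member of $\cL$.
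\item Every Bessel system over $\cL$ has the $\infty$-UCP.
\item Two Bessel systems over $\cL$ are dual frames if and only if they satisfy \eqref{eq:t}.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Regard the periodic functions $u_j=w_{f;g,g,j}$ as functions on the profinite completion $\prod_p\Z_p^d$. Call $I\subset J$ \emph{bad} if $\sum_{j\in I}u_j$ does not converge uniformly. If a set covered by finitely many sets is bad, then so is one of them. For a finite subgroup $F\subset\mathbb T^d$ put $I_F=\{j:F\subset\Gamma_j^\perp\}$. We claim that if $I_F$ is bad, then $I_{F'}$ is bad for some finite $F'\supsetneq F$.

Let $H=\prod_pH_p$ be the annihilator of $F$ in the completion. There are $\eta>0$ and a coset of $H$ on which every tail of $\sum_{j\in I_F}u_j$ has supremum greater than $2\eta$. By Baire's theorem, some tail is at most $\eta$ on an open subset $k+nH$ of this coset, with $n\ge1$.

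Let $I'$ be the set of $j\in I_F$ with $[\Gamma_j^\perp:F]$ prime to $n$. For these $j$, the function $u_j$ is invariant under $H'=\prod_{p\mid n}H_p$. Since $H=H'+nH$, the corresponding tail over $I'$ is at most $\eta$ on the whole coset. Hence $I_F\setminus I'$ is bad. Each of its elements lies in some $I_{F'}$ with $[F':F]$ a prime divisor of $n$, and there are only finitely many such $F'$. This proves the claim.

If $J=I_{\{0\}}$ were bad, the claim would give a strictly increasing sequence of finite groups, each contained in some $\Gamma_j^\perp$. Their annihilators in $\Z^d$ would contradict (i).

(ii)$\Rightarrow$(iii). By the Cauchy--Schwarz inequality, every pair of Bessel systems over $\cL$ has the dual $\infty$-UCP. Apply Theorem~\ref{thm:FL}.

(iii)$\Rightarrow$(i). We use the construction of \cite{BR,FL}. Let $(\Delta_k)$ be a chain as in (i). After passing to a subsequence, $\sum_k[\Z^d:\Delta_k]^{-1}<1$. By \cite[Lemma 4.4]{FL}, $\Z^d$ is a disjoint union of cosets $\tau_k+\Delta_k$, one for each $k$. Split each of them into finitely many cosets of a member of $\cL$. This presents the standard basis of $\ell^2(\Z^d)$ as a GSI system over $\cL$. Its Calder\'on sum is $\sum_k[\Z^d:\Delta_k]^{-1}<1$, so \eqref{eq:t} fails.
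\end{proof}

We do not know whether the assumption on subspaces of codimension two can be dropped from Theorem~\ref{thm:class} when $d\ge3$. By Theorem~\ref{thm:small}, the absence of mock lattices is necessary in every dimension. The assumption enters only in the removal of the functions $R_n$, where it makes the averages $R_i^V$ continuous and the sets $\cE_V$ regular.

\end{document}
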